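# Lenses on minimal hypersurfaces and isoperimetric partitions with prescribed asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that inserting a bubble into any non-flat entire area-minimizing hypersurface costs strictly less than inserting it into a hyperplane. Consequently, the standard lens is the only locally minimizing $(1,2)$-cluster in $\mathbb R^n$ if and only if $n\le7$. Every minimizing hypercone with an isolated singularity, and every cylinder over one, is the blowdown of a locally minimizing cluster, for all admissible surface tensions. When the two bubble interfaces have equal tension and the unbounded interface has small tension, every minimizing hypercone is such a blowdown. Finally, every minimizing Lawson cone is the blowdown of a continuum of non-congruent minimizers, including ones that break the symmetry of the cone.

## 1. Introduction

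Put $m=n-1$ and $\alpha=m/n$. All sets have locally finite perimeter and are identified up to null sets, and $\partial A=\operatorname{spt}D1_A$. Convergence of sets is in $L^1_{\rm loc}$ unless stated otherwise.

Fix *tensions* $c_{12},c_{13},c_{23}>0$ satisfying the strict triangle inequalities. Equivalently, $c_{ij}=a_i+a_j$ with all $a_i>0$. The classical case is $c_{ij}=1$. The energy of a partition $X=(X_1,X_2,X_3)$ of $\mathbb R^n$ is
$$\mathcal P(X;U)=\sum_{i<j}c_{ij}\,\mathcal H^m(\partial^*X_i\cap\partial^*X_j\cap U)=\sum_i a_iP(X_i;U).$$
Write $Y\sim X$ if two partitions, or two sets, agree outside a bounded set. For such partitions put $\mathcal P(Y|X)=\mathcal P(Y;B_r)-\mathcal P(X;B_r)$ with $r$ large.

A partition with $0<|X_1|<\infty$ is *locally minimizing* if $\mathcal P(Y|X)\ge0$ whenever $Y\sim X$ and $|Y_1|=|X_1|$. If also $|X_2|=|X_3|=\infty$, it is a locally minimizing $(1,2)$-cluster, or briefly a *minimizing cluster*. It *blows down to* $K$ if $X_2/\rho\to K$ as $\rho\to\infty$.

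A *minimizer* is a set $G$ that locally minimizes perimeter in $\mathbb R^n$. For any set $G$ we write $\hat G=(\emptyset,G,G^c)$. A minimizing cone is *regular* if its boundary is singular exactly at the origin. It is *cylindrical* if it is congruent to $K_0\times\mathbb R^k$ with $K_0$ regular and $k\ge0$.

Let $W$ be the intersection of two balls of radii $c_{12}$ and $c_{13}$ whose centres are at distance $c_{23}$. The *standard lens* has finite chamber $W$ and a planar outer interface. Inserting a lens of volume $v$ into a hyperplane costs $\Lambda v^\alpha$, where $\Lambda=n|W|^{1/n}$ (Lemma 2.1).

### Previous results

The lens is locally minimizing [ABV, NPT1, BN]. For $c_{12}=c_{13}$, Bronsard and Novack [BN] proved that it is the only minimizing cluster up to similarity when $n\le7$. The planar case with equal tensions is due to Alama, Bronsard and Vriend [ABV]. This led to three questions.

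1. Does uniqueness fail for every $n\ge8$? [BN, NPT1]
2. Is every minimizing cone the blowdown of a minimizing cluster? [NPT2], [NNS, Question 1.2]
3. Does a minimizing cluster inherit the symmetries of its blowdown? [BNNS, Remark 1.6]

The known answers are for equal tensions. Non-uniqueness was proved for $n=8$ by Novaga, Paolini and Tortorelli [NPT2]. It was proved for $8\le n\le2700$, with computer assistance, by Bronsard, Neumayer, Novack and Skorobogatova [BNNS].

The strongest results are those of Neumayer, Novack and Skorobogatova [NNS]. They show that a cylindrical cone is a blowdown *provided* it satisfies a strict energy inequality. They verify that inequality for the Simons cones $C_{k,k}$ and for $C_{3,3}\times\mathbb R$, which settles Question 1 in even dimensions. For minimizing Lawson cones satisfying the inequality, they construct countably many minimizing clusters.

### New results

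From now on $n\ge8$. Unless stated otherwise, the tensions are arbitrary.

**Theorem A.** *Let $G$ be a minimizer whose boundary is nonempty and is not a hyperplane. For every $v>0$ there is a bounded set $E$ with $|E|=v$ and*
$$\mathcal P\big((E,G\setminus E,G^c\setminus E)\,\big|\,\hat G\big)<\Lambda v^\alpha .$$

Thus the inequality assumed in [BNNS, Theorem 1.2] and [NNS, Theorem 1.3] holds for every singular minimizing cone in every dimension.

**Theorem B.** *Let $K$ be a singular minimizing cone. There is a minimizing cluster that blows down to $K$ in each of the following cases:*

*(i) $K$ is cylindrical;*

*(ii) $K$ is arbitrary, $c_{12}=c_{13}$, and $c_{23}<\sigma_0c_{12}$, where $\sigma_0>0$ depends only on $K$.*

Part (i) applies to the product of the Simons cone with $\mathbb R^{n-8}$. Together with [BN], it shows that **for equal tensions the lens is the only minimizing cluster if and only if $n\le7$**. It also answers Question 2 completely in $\mathbb R^8$, where all singular minimizing cones are regular. Part (ii) makes no assumption on the singular set.

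We can prescribe much more than the blowdown. For a regular cone $K$, let $\mu_1<0$ and $\chi>0$ be the first eigenvalue and eigenfunction of $-\Delta-|\mathrm{II}|^2$ on its link. Put $\beta=(n-3)/2$. The cone is *strictly stable* if $\beta^2+\mu_1>0$. In that case put
$$b=\sqrt{\beta^2+\mu_1},\qquad \gamma=\beta-b\in(0,\beta).$$

**Theorem C.** *Let $G$ be any minimizer with $G/\rho\to K$ as $\rho\to\infty$, where $K$ is regular and strictly stable. For every $v>0$ there is a minimizing cluster $X$ with $|X_1|=v$ and*
$$\operatorname{dist}(x,\partial G)\le C|x|^{-\beta}\qquad\text{for a.e. }x\in X_2\Delta G .$$

**Theorem D.** *Let $K$ be regular, strictly stable and strictly minimizing. For every $\kappa\in\mathbb R$ there is a minimizing cluster $X^\kappa$ with $|X^\kappa_1|=1$ whose outer interface is, near infinity, the normal graph over $\partial K$ of $(\kappa+o(1))|x|^{-\gamma}\chi$. Moreover:*

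*(i) clusters with different values of $|\kappa|$ are not congruent;*

*(ii) as $|\kappa|\to\infty$, the chambers $X_1^\kappa$ converge in $L^1$, after rigid motions, to $|W|^{-1/n}W$;*

*(iii) if $\partial K$ is a Lawson cone $C_{k,l}$ and $|\kappa|$ is large, then $X^\kappa$ is not invariant under $SO(k+1)\times SO(l+1)$, nor under any conjugate of this group by a rigid motion.*

Minimizing Lawson cones exist for all $n\ge8$ and satisfy these hypotheses (see [HS, §3] and [La]). So the answer to Question 3 is negative in every such dimension.

Two problems are not settled here. One is Question 2 for equal tensions and non-cylindrical cones. The other is whether the particular symmetric candidate of [NPT2] is locally minimizing.

### Method

Earlier work places a competitor at the vertex of the cone. We instead place a slightly bent lens at a distant smooth point. The lens is easier to bend than the disc it replaces, and the gain is a positive multiple of $|\mathrm{II}|^2$. This is analogous to Aubin's local test functions in the Yamabe problem [Au].

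The concentration-compactness scheme follows [BNNS, NPT2], and the use of Hardt–Simon leaves as data at infinity comes from [NNS]. To identify blowdowns, we use an ordering principle valid for arbitrary cones. For equal tensions, Theorem B(i) also follows from Theorem A and [NNS, Theorem 1.3]. The proof below does not use that result.

## 2. The strict inequality

In this section points are written $(x,z)\in\mathbb R^m\times\mathbb R$, and $e=(0,1)$. Throughout the paper $\sigma=c_{23}$.

Multiplying the tensions by a constant multiplies $\mathcal P$ and $\Lambda$ by that constant. So here we may assume that the triangle with sides $c_{12},c_{13},\sigma$ has height $1$ over the side $\sigma$. Let $\theta_2,\theta_3$ be its angles adjacent to that side, and put
$$R_i=c_{1i}=\frac1{\sin\theta_i},\qquad t_i=\cot\theta_i,\qquad\text{so that}\quad \sigma=t_2+t_3 .$$
Then $W=B_{R_2}(-t_2e)\cap B_{R_3}(t_3e)$. Its boundary consists of an upper cap $S_2$ and a lower cap $S_3$, of angular radii $\theta_2$ and $\theta_3$. They meet along the boundary $\Gamma$ of the unit disc $D\subset\{z=0\}$. The lens is the partition $(W,\{z>0\}\setminus W,\{z<0\}\setminus W)$.

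Let $h_W$ be the support function of $W$, and let $\Phi(E)=\int_{\partial^*E}h_W(\nu_E)$. The Wulff inequality states that
$$\Phi(E)\ge\Lambda|E|^\alpha,$$
with equality only for translates of dilates of $W$ [FM]. The next lemma combines this with a flux argument in the style of paired calibrations [LM].

**Lemma 2.1.** *Let $X_1$ be compactly contained in the cylinder $\mathcal C=\{|x|<\rho\}$. Suppose that, inside $\mathcal C$, the chamber $X_2$ contains all points with $z$ large and $X_3$ contains all points with $-z$ large. Then*
$$\mathcal P(X;\mathcal C)-\sigma\omega_m\rho^m\ge\Phi(X_1).$$
*For the lens, both sides equal $n|W|=\Lambda|W|^\alpha$. If instead $X_1$ and one of $X_2,X_3$ are bounded, then $\mathcal P(X;\mathbb R^n)\ge\Phi(X_1)$.*

*Proof.* Let $\Sigma_{ij}$ be the interfaces in $\mathcal C$, let $\nu_i$ be the outer normal of $X_i$, and put $q=\omega_m\rho^m-\int_{\Sigma_{23}}\nu_3\cdot e$. The divergence theorem for $X_2$ and $X_1$ gives
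$$\int_{\Sigma_{12}}\nu_1\cdot e=q,\qquad\int_{\Sigma_{13}}\nu_1\cdot e=-q .$$
We have $h_W(\nu)\le R_2-t_2\,\nu\cdot e$ and $h_W(\nu)\le R_3+t_3\,\nu\cdot e$. Therefore
$$\Phi(X_1)\le R_2\mathcal H^m(\Sigma_{12})+R_3\mathcal H^m(\Sigma_{13})-\sigma q\le\mathcal P(X;\mathcal C)-\sigma\omega_m\rho^m .$$
Equality holds throughout for the lens. In the bounded case, the same computation applies with $0$ in place of $\omega_m\rho^m$. ∎

For $\Psi$ near the identity in $\mathrm{Lip}(\overline W;\mathbb R^n)$, define
$$J(\Psi)=R_2\mathcal H^m(\Psi(S_2))+R_3\mathcal H^m(\Psi(S_3))-\sigma\mathcal H^m(\Psi(D))-m|\Psi(W)| .$$
By the area formula, $J$ is a smooth functional.

The mean curvature of $S_i$ is $m/R_i$. Along $\Gamma$, the outer normals $\nu_i$ and outer conormals $\eta_i$ of the caps are given by
$$R_2\nu_2=x+t_2e,\quad R_2\eta_2=t_2x-e,\quad R_3\nu_3=x-t_3e,\quad R_3\eta_3=t_3x+e. \tag{2.1}$$
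The outer conormal of $D$ is $\eta_0=x$. Hence $R_2\eta_2+R_3\eta_3-\sigma\eta_0=0$, and $J'(\mathrm{id})=0$.

**Lemma 2.2.** *Let $w\ne0$ be a harmonic homogeneous quadratic polynomial on $\mathbb R^m$. There is a Lipschitz vector field $Z$ such that*
$$Z\cdot e=w\ \text{ on }D,\qquad\int_{\partial W}Z\cdot\nu=0,\qquad J''(\mathrm{id})[Z,Z]<0 .$$

*Proof.* Normalize $\int_\Gamma w^2=1$. Then $\int_D|\nabla w|^2=2$.

We consider fields that are smooth on each of the three closed sheets and equal $w\,(e+hx)$ on $\Gamma$, for a constant $h$. Their normal component is $w$ on $D$, and we call it $\psi_i$ on $S_i$. Put $b_2=t_2+h$ and $b_3=t_3-h$. By (2.1), on $\Gamma$,
$$\psi_2=\frac{b_2w}{R_2},\quad\psi_3=-\frac{b_3w}{R_3},\quad Z\cdot\eta_2=t_2\psi_2-R_2w,\quad Z\cdot\eta_3=t_3\psi_3+R_3w. \tag{2.2}$$
Any smooth $\psi_i$ with these boundary values can be used. Indeed, add a tangential field with the required boundary values on each sheet, and take a Lipschitz extension. The extension exists because the sheets meet at nonzero angles.

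*Step 1: the second variation.* Along $\Psi_\tau=\mathrm{id}+\tau Z$,
$$\frac{dJ}{d\tau}=\sum_i\int_{\Psi_\tau(S_i)}(R_iH-m)\,Z\cdot\nu-\sigma\int_{\Psi_\tau(D)}H\,Z\cdot\nu+\int_{\Psi_\tau(\Gamma)}Z\cdot(R_2\eta_2+R_3\eta_3-\sigma\eta_0).$$
Each integrand has a factor that vanishes at $\tau=0$, so only that factor needs to be differentiated. On a sheet of constant mean curvature with normal speed $\psi$, we have $\dot H=-\Delta\psi-|\mathrm{II}|^2\psi$. Since $Z\perp\Gamma$ and $\dot\eta\perp\eta$, we also have
$$Z\cdot\dot\eta=\psi\,\nu\cdot\partial_\eta Z=\psi\,(\partial_\eta\psi-Z\cdot\partial_\eta\nu).$$
Here $\partial_\eta\nu=\eta_i/R_i$ on $S_i$, and $\partial_\eta\nu=0$ on $D$. Integration by parts gives
$$J''=\sum_i\left[R_i\int_{S_i}\Big(|\nabla\psi_i|^2-\frac m{R_i^2}\psi_i^2\Big)-\int_\Gamma\psi_i\,Z\cdot\eta_i\right]-\sigma\int_D|\nabla w|^2 .$$
By (2.2), $\int_\Gamma\psi_iZ\cdot\eta_i=t_i\int_\Gamma\psi_i^2-b_i$. Since $b_2+b_3=\sigma$,
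$$J''=Q_2+Q_3-\sigma,\qquad Q_i:=R_i\int_{S_i}\Big(|\nabla\psi_i|^2-\frac m{R_i^2}\psi_i^2\Big)-t_i\int_\Gamma\psi_i^2. \tag{2.3}$$

*Step 2: a test function on an acute cap.* Suppose $t_i>0$. Parametrize $S_i$ by the polar angle $\varphi\in[0,\theta_i]$ and by $\omega\in\Gamma$, so that $x=R_i\sin\varphi\,\omega$. Put
$$\psi_i=\pm b_it_i\,f(\varphi)\,w(\omega),\qquad f(\varphi)=\frac{\sin^2\varphi}{\cos\varphi},$$
with the sign dictated by (2.2). This is a multiple of $w(x)/\cos\varphi$, so it is smooth. It has mean zero and the required boundary values.

Write $s=\sin\varphi$ and $c=\cos\varphi$. We have the identity
$$\Big(f'^2+\Big(\frac{2m}{s^2}-m\Big)f^2\Big)s^{m-1}=\frac d{d\varphi}\Big[s^{m+2}\Big(\frac1c+\frac1{c^3}\Big)\Big]-\frac{2s^{m+3}}{c^4},$$
because both sides equal $s^{m+1}\big(m+1+(m+2)c^{-2}+c^{-4}\big)$.

The restriction of $w$ to $\Gamma$ is a spherical harmonic with eigenvalue $2m$. So the first term of $Q_i$ is $b_i^2t_i^2R_i^{m-1}$ times the integral of the left side over $[0,\theta_i]$. The contribution of $s^{m+2}/c$ cancels $t_i\int_\Gamma\psi_i^2$. What remains is
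$$Q_i=\frac{b_i^2}{t_i}-2b_i^2t_i^2R_i^{m-1}\int_0^{\theta_i}\frac{\sin^{m+3}\varphi}{\cos^4\varphi}\,d\varphi. \tag{2.4}$$

*Step 3: the choice of $h$.* If $t_2,t_3>0$, take $h=0$. Then $b_i=t_i$, and (2.3) and (2.4) give $J''<t_2+t_3-\sigma=0$.

If $t_3\le0$, take $h=t_3$ and $\psi_3=0$. Then $b_3=0$ and $b_2=\sigma\le t_2$, so $J''<\sigma^2/t_2-\sigma\le0$. The case $t_2\le0$ is symmetric. ∎

For equal tensions, this deformation is simply the vertical shear of the two caps by $w(x)/(4-3|x|^2)$.

**Proposition 2.3.** *Suppose $A$ minimizes perimeter outside a ball, and $A/\rho_j\to K$ for some $\rho_j\to\infty$, where $K$ is a singular minimizing cone. For every $v>0$ there are bounded sets $E$, arbitrarily far from the origin, with $|E|=v$ and*
$$\mathcal P\big((E,A\setminus E,A^c\setminus E)\,\big|\,\hat A\big)<\Lambda v^\alpha .$$

*Proof.* By scaling, assume $v=|W|$. The regular part of $\partial K$ is connected and dense [BG]. Hence it contains a point $p$ where $\mathrm{II}\ne0$. By De Giorgi's regularity theorem, $\partial A/\rho_j\to\partial K$ smoothly near $p$.

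Choose $p_j\in\partial A$ with $p_j/\rho_j\to p$. Use coordinates centred at $p_j$ in which the tangent plane is horizontal. In any fixed ball, for large $j$, we then have $A=\{z>u_j(x)\}$, where
$$u_j/\varepsilon_j\to w\ \text{ in }C^1_{\rm loc},\qquad\varepsilon_j=1/\rho_j,\qquad w=\tfrac12\mathrm{II}_p(x,x).$$
The polynomial $w$ is nonzero, and it is harmonic because $\partial K$ is minimal.

Take $Z$ from Lemma 2.2. Extend $T=Z-w(x)e$ from $\partial W\cup D$ to a compactly supported Lipschitz field with $T\cdot e=0$ on $\{z=0\}$. We take $T+we$ as the extension of $Z$; this choice does not affect $J''$. Note that $\int_{\partial W}T\cdot\nu=0$.

Fix a smooth field $T_0$ with compact support in $\{z>0\}$ and $\int_{\partial W}T_0\cdot\nu\ne0$. By the implicit function theorem, there are $\tau_j=O(\varepsilon_j^2)$ such that $\mathrm{id}+\varepsilon_jT+\tau_jT_0$ preserves the volume of $W$. This map is bi-Lipschitz and preserves both half-spaces. Let $\Psi_j$ be this map followed by the shear $(x,z)\mapsto(x,z+u_j(x))$.

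The set $E=\Psi_j(W)$ has volume $|W|$. Its interfaces with $A\setminus E$ and $A^c\setminus E$ are $\Psi_j(S_2)$ and $\Psi_j(S_3)$, and $E\cap\partial A=\Psi_j(D)$. Hence the cost of inserting $E$ is $J(\Psi_j)+m|W|$.

Finally, $\Psi_j=\mathrm{id}+\varepsilon_jZ+o(\varepsilon_j)$ in $\mathrm{Lip}(\overline W)$. Since $J'(\mathrm{id})=0$, the cost equals
$$\Lambda|W|^\alpha+\tfrac12\varepsilon_j^2J''(\mathrm{id})[Z,Z]+o(\varepsilon_j^2),$$
which is less than $\Lambda|W|^\alpha$ for large $j$. ∎

**Proof of Theorem A.** By the monotonicity formula, every blowdown of $G$ is a singular minimizing cone. Apply Proposition 2.3. ∎

## 3. Sets with bounded perimeter deficit

Besides the basic theory of minimizers [Gi, Ma], we use three classical results.

* **Maximum principle** [Si]. If $F\subset F'$ are minimizers, then $F=F'$ or $\partial F\cap\partial F'=\emptyset$. Here we use that entire minimizing boundaries are connected [BG].
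* **Harnack inequality** [BG, Theorem 6]; see also [Si]. Let $u\ge0$ be superharmonic on the regular part of the boundary of a minimizer. Then either $u\equiv0$, or $u$ has a positive lower bound on each bounded set.
* **Hardt–Simon theorem** [HS, Theorems 2.1 and 3.2]. Let $K$ be a regular cone. The nonempty minimizers $F\subsetneq K$ are the dilates of a single set, whose boundary is smooth and asymptotic to $\partial K$. The same holds in $K^c$. These boundaries are called *leaves*. If $K$ is strictly stable and strictly minimizing, each leaf is near infinity the normal graph of $(a+o(1))|x|^{-\gamma}\chi$ with $a\ne0$.

Call $A$ a *$\delta$-minimizer* if $P(A;B_r)\le P(A';B_r)+\delta$ whenever $A\Delta A'\Subset B_r$. The usual proofs for minimizers show that $\delta$-minimizers form a compact class. They also show that a limit of $\delta_j$-minimizers with $\delta_j\to0$ is a minimizer, and that in this case the perimeter measures converge weakly.

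Let $A$ be a $\delta$-minimizer and $g(r)=P(A;B_r(x))$. Comparison with the cone over $A\cap\partial B_r(x)$ gives $g(r)\le\delta+\frac rmg'(r)$ for a.e. $r$. Hence
$$r\mapsto r^{-m}\big(P(A;B_r(x))-\delta\big)\quad\text{is nondecreasing.} \tag{3.1}$$
In particular, $\Theta_\infty(A)=\lim_{r\to\infty}P(A;B_r)/(\omega_mr^m)$ exists, and every blowdown of $A$ is a minimizing cone of that density. For a minimizer $F$, let $\Theta(F,z)$ denote the density of $\partial F$ at $z$. It is zero if $z\notin\partial F$.

**Lemma 3.1.** *Let $A_j$ be $\delta$-minimizers and $\rho_j\to\infty$. Suppose $A_j-x_j\to A$, $A_j/\rho_j\to F$ and $x_j/\rho_j\to z$. Then $\Theta_\infty(A)\le\Theta(F,z)$.*

*Proof.* Apply (3.1) at $x_j$ with radii $r$ and $\tau\rho_j$, and let $j\to\infty$. This gives
$$r^{-m}(P(A;B_r)-\delta)\le\tau^{-m}P(F;\overline B_\tau(z)).$$
Now let $r\to\infty$ and $\tau\to0$. ∎

If $G$ is a minimizer and $A\sim G$, the *deficit* of $A$ is $\delta_G(A)=P(A;B_r)-P(G;B_r)\ge0$, with $r$ large. Clearly $A$ is a $\delta_G(A)$-minimizer.

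**Lemma 3.2 (ordering).** *Let $G_j\subset G_j'$ be minimizers. Let $A_j\sim G_j$ and $A_j'\sim G_j'$ have deficits tending to zero. If $A_j\to F$ and $A'_j\to F'$, then $F\subset F'$, or $F'\subset F$, or $F'=F^c$.*

*Proof.* Submodularity of perimeter gives
$$\delta_{G_j}(A_j\cap A_j')+\delta_{G'_j}(A_j\cup A_j')\le\delta_{G_j}(A_j)+\delta_{G_j'}(A_j').$$
So $F\cap F'$ and $F\cup F'$ are minimizers.

Suppose neither of $F,F'$ contains the other. By the maximum principle, $\partial(F\cap F')$ is disjoint from $\partial F\cup\partial F'$. It is also contained in that union, so it is empty. Thus $F\cap F'=\emptyset$. Likewise $F\cup F'=\mathbb R^n$. ∎

**Lemma 3.3.** *Let $K$ be a singular minimizing cone and let $G_j$ be minimizers. Suppose $A_j\sim G_j$, $\delta_{G_j}(A_j)\to0$ and $A_j\to F$. Assume that either (a) $G_j=K$ for all $j$, or (b) $G_j\to K$ and $K$ is regular. Then $F=K$, or $F=K^c$, or $\partial F$ is smooth (possibly empty).*

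*Proof.* By Lemma 3.2 with $A_j'=G_j'=G_j$, either $F$ and $K$ are nested or $F=K^c$. In case (b), the Hardt–Simon theorem finishes the proof.

In case (a), assume $\partial F\ne\emptyset$ and apply Lemma 3.2 to $A_j$ and $\lambda A_j$. For $\lambda$ close to $1$ we have $\lambda F\ne F^c$, so $F$ and $\lambda F$ are nested. Take a sequence $\lambda\downarrow1$ along which the inclusion has a fixed direction. In distributions,
$$\frac{1_{\lambda F}-1_F}{\lambda-1}\to(x\cdot\nu_F)\,|D1_F| .$$
Hence the Jacobi field $x\cdot\nu_F$ does not change sign, and its absolute value is superharmonic on the regular part.

If it vanishes identically, $F$ is a cone. Then $0\in\partial F\cap\partial K$, and the maximum principle gives $F\in\{K,K^c\}$.

Otherwise, the Harnack inequality bounds $|x\cdot\nu_F|$ below on bounded sets. Near any $z\in\partial F$, the function $z\cdot\nu_F$ then has a fixed sign and is bounded away from zero. So $\partial F$ is locally a Lipschitz graph [Gi, Theorem 4.8], and hence smooth. ∎

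The passage from star-shapedness to smoothness follows an idea of Z. Wang [Wa].

**Lemma 3.4 (the blowdown is preserved).** *Let $G$ be a minimizer with $G/\rho\to K$, where $K$ is a singular cone. Let $A_j\sim G$ have bounded deficits, and suppose $A_j\to A$ with $\Theta_\infty(A)>0$. Then*
$$q_j(\rho):=\frac{|(A_j\Delta G)\cap B_\rho|}{|B_\rho|}\to0\qquad\text{as }j,\rho\to\infty\text{ jointly}.$$
*In particular, $A/\rho\to K$.*

*Proof.* Let $F$ be a limit of $A_{j_k}/\rho_k$ with $j_k,\rho_k\to\infty$. By Lemma 3.1, $0\in\partial F$. The rescaled deficits are $O(\rho_k^{-m})$. So Lemma 3.2 and the maximum principle give $F\in\{K,K^c\}$.

Consequently, for each $\varepsilon\in(0,\frac12)$ there is $N$ such that $q_j(\rho)\notin[\varepsilon,1-\varepsilon]$ for all $j,\rho\ge N$. For fixed $j$, the function $q_j$ is continuous and tends to $0$ at infinity. Hence $q_j(\rho)<\varepsilon$ for $j,\rho\ge N$. ∎

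## 4. Minimizing sequences

For a minimizer $G$, define
$$I_G(v)=\inf\{\mathcal P(X|\hat G):X\sim\hat G,\ |X_1|=v\}.$$
The energy is a sum of nonnegative terms:
$$\mathcal P(X|\hat G)=a_1P(X_1)+a_2\delta_G(X_2)+a_3\delta_G(X_3^c). \tag{4.1}$$

We use two elementary operations. First, adding to $X_1$ a disjoint ball of volume $\tau$ costs at most $C\tau^\alpha$.

Second, let $U$ be an open set whose boundary is piecewise smooth and carries no perimeter of $X$, and suppose $X_1\cap U$ is bounded. We can *remove* $X_1\cap U$, by giving it to $X_2$ or to $X_3$, with a change of energy at most
$$-a_1P(X_1\cap U)+C\,\mathcal H^m(X_1^{(1)}\cap\partial U). \tag{4.2}$$
Indeed, let $p_i$ be the area in $U$ of the interface between $X_1$ and $X_i$. The two choices change the energy inside $U$ by
$$-c_{12}p_2+(a_2-a_1)p_3\qquad\text{and}\qquad-c_{13}p_3+(a_3-a_1)p_2 .$$
The average of these with weights $a_3/\sigma$ and $a_2/\sigma$ is $-a_1(p_2+p_3)$. Adding the new interface on $\partial U$ gives (4.2).

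**Lemma 4.1.** *We have $I_G(0)=0$ and $|I_G(v)-I_G(v')|\le C|v-v'|^\alpha$, with $C$ independent of $G$.*

*Proof.* Volume can be added using a ball. To remove volume $\tau<v=|X_1|$, use a grid of cubes $Q$ of volume $\tau$. By averaging over translations, position it so that
$$\sum_Q\mathcal H^m(X_1^{(1)}\cap\partial Q)\le2nv\tau^{-1/n}.$$
Select cubes in increasing order of $\mathcal H^m(X_1^{(1)}\cap\partial Q)/|X_1\cap Q|$, until they contain a volume $\tau'\in[\tau,2\tau]$ of $X_1$. Their boundary terms sum to at most $4n\tau^\alpha$. Remove this part of $X_1$ using (4.2), and add a ball of volume $\tau'-\tau$. ∎

**Lemma 4.2.** *Let $X$ be a locally minimizing partition such that $P(X_1)<\infty$ and $X_2$ is a $\delta$-minimizer. Then $X_1$ is bounded. Put*
$$\Theta(X)=\Theta_\infty(X_2),\qquad d(X)=\sup_{A\sim X_2}\mathcal P(X|\hat A).$$
*If $\Theta(X)\le1$, then after a rotation $d(X)\ge\Phi(X_1)\ge\Lambda|X_1|^\alpha$.*

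We call $X$ *flat* if $\Theta(X)\le1$, and *singular* otherwise.

*Proof.* Let $\mu(r)=|X_1\setminus B_r|$. For large $r<r'$, remove $X_1\cap(B_{r'}\setminus B_r)$. Restore the volume, at cost at most $C\mu(r)$, by the flow of a fixed compactly supported field $T$ with $\int_{X_1}\operatorname{div}T>0$. Let $r'\to\infty$ along radii with $\mu'(r')\to0$. Minimality, (4.2) and the isoperimetric inequality give $\mu^\alpha\le C(|\mu'|+\mu)$ for a.e. large $r$. Hence $\mu$ vanishes for large $r$.

Thus $X_2$ minimizes perimeter outside a ball. If $\partial X_2$ is bounded, use the last part of Lemma 2.1, with $A=\emptyset$ or $A=\mathbb R^n$.

Otherwise, the density estimates and $\Theta(X)\le1$ show that the blowdowns of $X_2$ are half-spaces. We use the standard description of a minimal end with a multiplicity-one tangent plane at infinity ([AA] and [Sc, Proposition 3]; see also [BN, §4]). After a rigid motion, $X_2=\{z>u(x)\}$ outside a ball, where
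$$|u|+|x||\nabla u|=O(|x|^{2-m}).$$
Let $A=\{z>\zeta u\}$, where $\zeta=0$ for $|x|\le\rho/2$, $\zeta=1$ for $|x|\ge\rho$, and $|\nabla\zeta|\le C/\rho$. Then $P(A;\{|x|<\rho\})=\omega_m\rho^m+O(\rho^{2-m})$. Apply Lemma 2.1 and let $\rho\to\infty$. ∎

A *minimizing sequence* for the volume $v>0$ consists of minimizers $G_j$ and partitions $X^j\sim\hat G_j$ such that
$$|X_1^j|\to v,\qquad\mathcal P(X^j|\hat G_j)-I_{G_j}(v)\to0 .$$
We pass to subsequences freely. By Lemma 4.1, we may assume that $I_{G_j}$ converges locally uniformly to a function $I\ge0$. By (4.1), $P(X_1^j)$ and $\delta_{G_j}(X_2^j)$ are bounded.

A *profile* with *centres* $x_j$ is a limit $X$ of $X^j-x_j$ with $|X_1|>0$. Concentration-compactness [NPT2, Theorem 3.1] gives a finite or countable family of profiles $X^{(i)}$, with centres $x_j^i$, such that
$$|x_j^i-x_j^{i'}|\to\infty\quad(i\ne i'),\qquad\sum_iv_i=v,\quad\text{where }v_i=|X_1^{(i)}| .$$
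Every profile is a translate of one of these, since they exhaust the volume.

**Proposition 4.3.** *Every profile is locally minimizing and satisfies $d(X^{(i)})\le I(v)$. Moreover:*

*(a) If $I(v)<\Lambda v^\alpha$, every profile is singular.*

*(b) If $I(v)\le\Lambda v^\alpha$ and all profiles are flat, there is only one profile. Its first chamber is congruent to a dilate of $W$.*

*Proof.* Let $Y^{(i)}\sim X^{(i)}$ for $i$ in a finite set $S$. We claim that
$$\sum_{i\in S}\mathcal P(Y^{(i)}|X^{(i)})\ge I\Big(v+\sum_{i\in S}\big(|Y_1^{(i)}|-v_i\big)\Big)-I(v). \tag{4.3}$$
Choose $r$ so large that all the changes are compactly contained in $B_r$. For a.e. such $r$, none of the partitions $X^j-x_j^i$ or $X^{(i)}$ has perimeter on $\partial B_r$, and the traces converge in $L^1(\partial B_r)$.

Define $Y^j$ by replacing $X^j$ with $Y^{(i)}+x_j^i$ in each of the disjoint balls $B_r(x_j^i)$. By lower semicontinuity, $\limsup_j\mathcal P(Y^j|X^j)$ is at most the left side of (4.3). On the other hand,
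$$\mathcal P(Y^j|X^j)\ge I_{G_j}(|Y^j_1|)-I_{G_j}(v)-o(1).$$
This proves (4.3).

In particular, each profile is locally minimizing, so Lemma 4.2 applies to it. Taking partitions $Y^{(i)}$ with empty first chamber gives $\sum_{i\in S}d(X^{(i)})\le I(v)$. If all profiles are flat, it follows that
$$\Lambda v^\alpha\le\Lambda\sum_iv_i^\alpha\le\sum_id(X^{(i)})\le I(v).$$
Strict concavity and the equality case of the Wulff inequality now give (b).

Under the hypothesis of (a), the same chain shows that some profile is singular. Suppose another profile $X^{(i)}$ is flat. By Proposition 2.3, we can add volume $v_i$ to the singular profile at a cost strictly less than $\Lambda v_i^\alpha$. By Lemma 4.2, removing the first chamber of $X^{(i)}$ saves at least $\Lambda v_i^\alpha-\varepsilon$, for any $\varepsilon>0$. Doing both contradicts (4.3). ∎

## 5. Proof of Theorem B

Let $V=\{y:K+y=K\}$ be the spine of $K$. It is the linear subspace on which $\Theta(K,\cdot)$ attains its maximum $\Theta_K=\Theta(K,0)$. By upper semicontinuity of the density,
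$$\Theta'_K:=\max\{\Theta(K,z):z\perp V,\ |z|=1\}\quad\text{satisfies}\quad1\le\Theta'_K<\Theta_K .$$
Take a minimizing sequence with $G_j=K$ and $|X_1^j|=v=\omega_n$.

**Claim.** *Every profile $X$ with $\Theta(X)>\Theta_K'$ is a minimizing cluster that blows down to $K$.*

Translating $X^j$ along $V$, we may assume that the centres satisfy $x_j\perp V$. Suppose $\rho_j=|x_j|\to\infty$. Let $F=\lim X_2^j/\rho_j$ and $z=\lim x_j/\rho_j$. Lemmas 3.1 and 3.3(a) give
$$\Theta(X)\le\Theta(F,z)\le\Theta'_K,$$
a contradiction. So the centres are bounded, and after translating $X$ we may take $x_j=0$. Lemma 3.4 gives $X_2/\rho\to K$. In particular $|X_2|=|X_3|=\infty$, and the claim follows.

**Case (i).** Here $\Theta_K'=1$. By Theorem A and Proposition 4.3(a), every profile has $\Theta(X)>1$. The claim applies.

**Case (ii).** Normalize $c_{12}=c_{13}=1$, so that $a_1=1-\sigma/2$, and assume $\sigma\le1$. Below, the constants $c,C$ depend only on $n$. Inserting the unit ball at the vertex gives
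$$I(v)\le n\omega_n-\sigma\omega_m\Theta_K. \tag{5.1}$$
By (4.1), $P(X_1^j)\le n\omega_n/(1-\sigma/2)$ for large $j$. The quantitative isoperimetric inequality [FMP] therefore gives points $x_j$ with $|X_1^j\setminus B_1(x_j)|\le C\sqrt\sigma$. For small $\sigma$, let $X$ be the profile with these centres. Put $\mu(r)=v-|X_1\cap B_r|$, so that $\mu(1)\le C\sqrt\sigma$.

Remove $X_1^j\setminus B_r(x_j)$ using (4.2), and let $j\to\infty$. For a.e. $r$ we obtain
$$I(v-\mu(r))\le I(v)-c\,\mu(r)^\alpha+C|\mu'(r)| .$$
Since $K$ is a cone, $I(t)=(t/v)^\alpha I(v)$. Hence $I(v)-I(v-\mu)\le I(v)\mu/v\le n\mu$. For small $\sigma$, it follows that $\mu^\alpha\le C|\mu'|$ a.e. on $(1,\infty)$. Integrating, we find
$$|X_1|=v,\qquad X_1\subset B_R,\qquad R=1+C\sigma^{1/(2n)} .$$

Let $g(r)=\mathcal P(X;B_r)$. For a.e. $r>R$, compare $X$ with the two-phase cone over its trace on $\partial B_r$. The definition of $d(X)$ gives $g(r)\le d(X)+\frac rmg'(r)$. So $r^{-m}(g(r)-d(X))$ is nondecreasing for $r>R$, and its limit is $\sigma\omega_m\Theta(X)$.

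For $r>R$ we have $g(r)\ge P(X_1)\ge n\omega_n$. Also $d(X)\le I(v)$. Using (5.1),
$$\sigma\omega_m\Theta(X)\ge\frac{n\omega_n-I(v)}{R^m}\ge\frac{\sigma\omega_m\Theta_K}{R^m}.$$
Since $R\to1$ as $\sigma\to0$, we have $\Theta(X)>\Theta_K'$ for all sufficiently small $\sigma$. The claim applies again. ∎

## 6. Proof of Theorem C

The decay rate comes from the following barrier argument.

**Lemma 6.1.** *Let $G$ and $K$ be as in Theorem C. Let $A_j\sim G$ have bounded deficits, and suppose $A_j\to A$ with $\Theta_\infty(A)>0$. Suppose that, for a fixed $R$ and some $R_j>R$:*

* *$A_j=G$ outside $B_{R_j}$;*
* *$A_j$ minimizes perimeter among the sets that agree with it outside $B_{R_j}\setminus B_R$.*

*Then $\operatorname{dist}(x,\partial G)\le C|x|^{-\beta}$ for a.e. $x\in A\Delta G$.*

*Proof.* Put $M=\partial G$, and let $L=\Delta+|\mathrm{II}|^2$ be the Jacobi operator. On $\partial K$,
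$$L(|y|^{-\beta}\chi)=-b^2|y|^{-\beta-2}\chi .$$
Now $M/\rho\to\partial K$ smoothly away from the origin. Transplanting $|y|^{-\beta}\chi$ to the end of $M$ therefore gives a function $\psi$, comparable to $|y|^{-\beta}$, with
$$|y||\nabla\psi|+|y|^2|\nabla^2\psi|\le C\psi,\qquad L\psi\le-\tfrac12b^2|y|^{-2}\psi .$$

For small $\varepsilon$ and large $R'>R$, the region $N=\{|x|\ge R',\ \operatorname{dist}(x,M)\le\varepsilon|x|\}$ has normal coordinates $x=y+s\nu_G(y)$ with $y\in M$. Define $f(x)=s/\psi(y)$. The level sets of $f$ are normal graphs of multiples of $\psi$. Expanding their mean curvature, and decreasing $\varepsilon$ if necessary, we get
$$\operatorname{div}\frac{\nabla f}{|\nabla f|}=-\frac s\psi L\psi+O\Big(\frac{s^2}{|y|^3}\Big)>0\qquad\text{in }N\cap\{s>0\}. \tag{6.1}$$

Let $\Omega=\mathbb R^n\setminus(\overline G\cup\overline B_R)$ and $\overline A_j=\operatorname{spt}1_{A_j}$. Since $A_j\cap\Omega\subset B_{R_j}$, removing from $A_j$ a set compactly contained in $\Omega$ cannot decrease its perimeter. The standard comparison with $A_j\setminus B_r(x)$ then gives
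$$|A_j\cap B_r(x)|\ge cr^n\qquad\text{whenever }x\in\overline A_j\text{ and }B_r(x)\subset\Omega .$$
Combining this with Lemma 3.4 and enlarging $R'$, we find that, for all large $j$,
$$(\overline A_j\cap\Omega)\setminus B_{R'}\subset\{\operatorname{dist}(x,M)\le\varepsilon|x|/2\}.$$

If the set on the left is nonempty, $f$ attains a positive maximum on it, because it is bounded and $f=0$ on $M$. Let $x_0$ be a maximum point. We claim that $|x_0|=R'$.

Otherwise, put $f_\tau=f-f(x_0)-|x-x_0|^4+\tau$. By (6.1), the field $\xi=\nabla f_\tau/|\nabla f_\tau|$ has positive divergence in a small ball $B\subset N\cap\Omega$ around $x_0$. For small $\tau>0$, the set $E=A_j\cap B\cap\{f_\tau>0\}$ has positive measure and is compactly contained in $B$. For a.e. such $\tau$,
$$0<\int_E\operatorname{div}\xi\le P(A_j;B\cap\{f_\tau>0\})-\mathcal H^m(A_j^{(1)}\cap B\cap\{f_\tau=0\}).$$
The right side equals $P(A_j;B)-P(A_j\setminus E;B)$, which is nonpositive. This contradiction proves the claim.

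The maximum is therefore bounded independently of $j$. So $s\le C\psi$ on $(A_j\setminus G)\setminus B_{R'}$. The same argument applied to complements controls $G\setminus A_j$. Now let $j\to\infty$. Inside $B_{R'}$ the estimate is trivial. ∎

**Proof of Theorem C.** Take a minimizing sequence with $G_j=G$. By Theorem A and Proposition 4.3(a), every profile is singular.

If the centres of a profile were unbounded, Lemmas 3.1 and 3.3(b), with $\rho_j=|x_j|$, would show that its density is at most $1$. Hence all centres are bounded, and there is only one profile. Thus $X_1^j$ converges in $L^1(\mathbb R^n)$ to a bounded set of volume $v$.

By (4.2), for a suitable fixed $R$ we can remove $X_1^j\setminus B_{R-1}$ at cost $o(1)$. Choose $R_j>R$ so that the resulting partition equals $\hat G$ outside $B_{R_j}$. Then minimize the perimeter of $X_2^j$ among sets that agree with it outside $B_{R_j}\setminus B_R$, adjusting $X_3^j$ accordingly. This does not increase the energy.

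We obtain a new minimizing sequence whose first chambers have the same $L^1$ limit. Its limit $X$ is a profile with $|X_1|=v$. By Proposition 4.3, $X$ is locally minimizing and singular. By Lemma 3.4 it blows down to $K$, and Lemma 6.1 gives the stated estimate. ∎

## 7. Proof of Theorem D

Dilating a leaf by $\lambda$ multiplies its coefficient $a$ by $\lambda^{1+\gamma}$. The coefficients on the two sides of $\partial K$ have opposite signs. So every $\kappa\ne0$ is the coefficient of a leaf, and $\kappa=0$ corresponds to $\partial K$ itself.

Let $X^\kappa$ be the cluster constructed in Section 6 over this hypersurface, with $v=1$. It blows down to $K$, so its outer interface is a smooth normal graph over $\partial K$ near infinity. Since $\gamma<\beta$, Theorem C shows that the height of this graph is $(\kappa+o(1))|x|^{-\gamma}\chi$.

**(i)** Suppose an isometry $x\mapsto Ox+p$ maps $X^\kappa$ to $X^{\kappa'}$, possibly exchanging the infinite chambers. Blowing down gives $O(\partial K)=\partial K$.

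Both $\partial K$ and $\partial K+p$ approach the outer interface of $X^{\kappa'}$ at infinity. Hence $p$ is tangent to $\partial K$ at every regular point. So $K$ is invariant under translation by $p$, and $p=0$ because the singularity is isolated.

The maximum of $r^\gamma\operatorname{dist}(x,\partial K)$ over $\partial X_2^\kappa\cap\partial B_r$ tends to $|\kappa|\max\chi$ as $r\to\infty$. This quantity is preserved by $O$, so $|\kappa|=|\kappa'|$.

**(ii)** Let $|\kappa_j|\to\infty$. Passing to a subsequence, and exchanging the labels $2$ and $3$ if necessary, we may assume that the corresponding minimizers are $G_j=\lambda_jG$. Here $G\subsetneq K$ is bounded by a fixed leaf and $\lambda_j\to\infty$.

From the sequence used to construct $X^{\kappa_j}$, choose $Y^j\sim\hat G_j$ such that
$$|Y_1^j\Delta X_1^{\kappa_j}|\to0,\qquad\mathcal P(Y^j|\hat G_j)-I_{G_j}(1)\to0 .$$
This is a minimizing sequence, and $I(1)\le\Lambda$ by Theorem A. By Proposition 4.3(b), it suffices to show that all its profiles are flat. Suppose that a profile with centres $x_j$ is singular.

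If $|x_j|/\lambda_j\to\infty$, then $G_j/|x_j|\to K$. Lemmas 3.1 and 3.3(b), with $\rho_j=|x_j|$, give a contradiction.

So we may assume that $x_j/\lambda_j$ converges. The sets $A_j=Y_2^j/\lambda_j$ satisfy $A_j\sim G$ and $\delta_G(A_j)\to0$. By Lemma 3.1, their limit $F$ has a singular boundary point. Apply Lemma 3.2 with $A_j'=G_j'=K$. Together with the Hardt–Simon theorem, it gives $F\in\{K,K^c\}$. The same lemma with $A_j'=G_j'=G$ excludes $K^c$. Thus $F=K$.

Choose $R_j>1$ with $A_j=G$ outside $B_{R_j}$. Let $\tilde A_j$ minimize perimeter among sets that agree with $A_j$ outside $B_{R_j}\setminus B_1$. Then $\delta_G(\tilde A_j)\to0$, and the limit of $\tilde A_j$ agrees with $K$ in $B_1$. By Lemma 3.2 and the maximum principle, this limit is $K$.

Lemma 6.1 now gives $\operatorname{dist}(x,\partial G)\le C|x|^{-\beta}$ on $K\setminus G$. But the distance between the leaf and the cone is comparable to $|x|^{-\gamma}$, and $\gamma<\beta$. This contradiction proves (ii).

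**(iii)** Suppose that $|\kappa_j|\to\infty$ and that each $X^{\kappa_j}$ is invariant under a conjugate $\mathcal G_j$ of $\mathcal G=SO(k+1)\times SO(l+1)$. By (ii), after rigid motions, $X_1^{\kappa_j}\to W':=|W|^{-1/n}W$ in $L^1(\mathbb R^n)$. Let $p_j$ be the fixed point of $\mathcal G_j$.

Some element of $\mathcal G_j$ maps $0$ to $2p_j$. If $p_j$ were unbounded, invariance would place a definite volume of $X_1^{\kappa_j}$ arbitrarily far from the origin, contradicting $L^1$ convergence. So $p_j$ is bounded.

Passing to the limit, $W'$ is invariant under a conjugate of $\mathcal G$. This is impossible: every isometry of $W'$ preserves its axis, while $\mathcal G$ preserves no line. ∎
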